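\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\EE}{\mathcal{E}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Proportional fitting in an arbitrary order]
{Iterative proportional fitting using an arbitrary order of marginals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\mu_1,\ldots,\mu_m$ be probability measures with product $\mu$, and let
$R=e^{-c}\mu$ be a probability measure relative to which some coupling of the
$\mu_i$ has finite entropy. Suppose that $R$ is repeatedly rescaled to match one
marginal at a time, each marginal being chosen infinitely often, but in an otherwise
arbitrary order. If $\mu(c>t)=o(1/t)$, and in particular if $c$ is integrable, then
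the rescaled measures converge in total variation to the coupling of least entropy.
This is false if $o(1/t)$ is replaced by $O(1/t)$, already for three marginals on
countable sets. The same example shows that Csisz\'ar's theorem on alternating
$I$-projections onto linear families does not extend from finite to countable sets.
\end{abstract}

\maketitle

\section{Introduction}

Let $\mu_1,\ldots,\mu_m$ be probability measures on spaces $X_1,\ldots,X_m$, and let
$Q$ be a probability measure on $X_1\times\cdots\times X_m$ whose marginals $Q^i$ have
the same null sets as the $\mu_i$. Multiplying $Q$ by the function $d\mu_i/dQ^i$ of the
$i$-th coordinate gives a measure $T_iQ$ whose $i$-th marginal is $\mu_i$. The other
marginals are usually spoiled by this operation. Starting from a reference measure $R$
and correcting one marginal after another, one obtains a sequence
\begin{align}
Q_n=T_{i_n}\cdots T_{i_1}R,
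\label{process}
\end{align}
which we call a {\em fitting process}. The method is known as iterative proportional
fitting, or as the Sinkhorn algorithm. Its purpose is to find the measure $P^*$ that has
all of the prescribed marginals and has least entropy relative to $R$. When
$R=e^{-c}\mu$, where $\mu=\mu_1\otimes\cdots\otimes\mu_m$, this is the entropic
optimal transport problem with cost $c$.

The method was applied to contingency tables in \cite{DS} and to densities in
\cite{Kul}. On a finite set it converges to $P^*$ when the marginals are visited
cyclically \cite{Csi}, and indeed in any order that returns to each of them infinitely
often \cite{BB}. On infinite spaces there are convergence theorems for two marginals
under boundedness or exponential moment conditions \cite{GN,NW,Rus}, for several
marginals under conditions that keep the logarithms of the scaling factors bounded
\cite{BDK,Car,DMG}, and for general marginal constraints under additional regularity or
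consistency hypotheses \cite{JBW,SE}.

As far as we know, all of these theorems for infinite spaces concern the cyclic order,
and the following question has remained open: For which costs does the
process~(\ref{process}) converge to $P^*$ {\em whatever the order} of the indices? This
is the entropic form of the Amemiya--Ando problem. Products of finitely many orthogonal
projections in Hilbert space converge weakly in any order \cite{AA}, but need not
converge in norm \cite{KM,Pas}.

We determine the exact threshold in terms of the tail of the cost.
Theorem~\ref{main} asserts that every order leads to $P^*$ in total variation, provided
that the minimal entropy is finite and $\mu(c>t)=o(1/t)$. No continuity of $c$ is
needed, and nothing is assumed about the waiting times between visits to a marginal.
Theorem~\ref{sharp} asserts that this fails under the condition $\mu(c>t)=O(1/t)$. It
also shows that alternating $I$-projections onto two linear families, which converge to
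the $I$-projection onto the intersection on every finite set \cite[Theorem 3.2]{Csi},
can stay away from it on a countable set.

The convergence proof is modelled on Klain's proof \cite{Kla} that Steiner
symmetrizations in finitely many directions converge in any order. A strictly monotone
functional shows that late steps are small. An induction on the number of operations in
use, which looks at the first step where a new one appears, then shows that long runs of
late steps are small as well. (An induction of this kind also occurs in \cite{AA}.)
Klain controls these runs through compactness and the preservation of inclusions. Here
their place is taken by a stability estimate, Proposition~\ref{stable}.

\section{Background and basic properties of proportional fitting}

It costs nothing to allow more general marginals. Let $\Omega$ be a measurable space,
let $\xi_i:\Omega\to X_i$ be measurable maps for $i=1,\ldots,m$, and let $\mu_i$ be a
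probability measure on $X_i$. Write $Q^i$ for the image of $Q$ under $\xi_i$. Let
$\EE_i$ be the set of probability measures $Q$ with $Q^i=\mu_i$, and let
$\EE=\bigcap_i\EE_i$. The total variation norm $\|Q-Q'\|$ is the $L^1$ distance between
densities, so that $\|Q^i-Q'^i\|\le\|Q-Q'\|$.

The {\em relative entropy} of two probability measures is
$$H(Q|Q')=\int\log\frac{dQ}{dQ'}\,dQ$$
if $Q\ll Q'$, and is infinite otherwise. We use the standard inequalities
\begin{align}
H(Q^i|Q'^i)\le H(Q|Q'),\qquad \|Q-Q'\|^2\le 2H(Q|Q'),
\label{pinsker}
\end{align}
and, for bounded measurable $G$,
\begin{align}
\int G\,dQ\le H(Q|Q')+\log\int e^G\,dQ'.
\label{young}
\end{align}
(See, for example, \cite{Nutz}.) Since $x\log x\ge -1/e$, we also have, for $Q\ll Q'$,
\begin{align}
\int\Big|\log\frac{dQ}{dQ'}\Big|\,dQ\le H(Q|Q')+1.
\label{abs}
\end{align}

Suppose that $\mathcal C$ is a convex set of probability measures, closed in total
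variation, on which $H(\,\cdot\,|Q)$ is not identically infinite. By
\cite[Theorems 2.1 and 2.2]{Csi} there is a unique minimizer $Q^*$ of
$H(\,\cdot\,|Q)$ on $\mathcal C$, called the {\em $I$-projection} of $Q$, and
\begin{align}
H(P|Q)\ge H(P|Q^*)+H(Q^*|Q)\qquad\hbox{for all } P\in\mathcal C.
\label{triangle}
\end{align}

Throughout, $R$ is a probability measure on $\Omega$ satisfying two assumptions:
\begin{itemize}
\item each $R^i$ is equivalent to $\mu_i$;
\item there is a measure $P\in\EE$ with $H(P|R)<\infty$.
\end{itemize}
We fix such a $P$, and denote the $I$-projection of $R$ onto $\EE$ by $P^*$.

If $Q$ is a probability measure equivalent to $R$, then $h=\log(d\mu_i/dQ^i)$ is finite
almost everywhere, and we define
$$T_iQ=e^{h\circ\xi_i}\,Q.$$
This measure is again equivalent to $R$, it lies in $\EE_i$, and
\begin{align}
\|T_iQ-Q\|=\|Q^i-\mu_i\|.
\label{step}
\end{align}

\section{The entropy function}

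The function $Q\mapsto H(P|Q)$ plays the part of the layering function in \cite{Kla}.
The next proposition is well known.

\begin{proposition}
If $Q$ is equivalent to $R$ and $H(P|Q)<\infty$, then $h=\log(d\mu_i/dQ^i)$ lies in
$L^1(\mu_i)$, and
$$H(P|T_iQ)\le H(P|Q)-\tfrac12\|T_iQ-Q\|^2.$$
\label{mono}
\end{proposition}

\begin{proof}
Integrability follows from~(\ref{pinsker}) and~(\ref{abs}). Since $P^i=\mu_i$,
$$H(P|T_iQ)=H(P|Q)-\int h\,d\mu_i=H(P|Q)-H(\mu_i|Q^i).$$
Now apply~(\ref{pinsker}) and~(\ref{step}).
\end{proof}

Consider any process~(\ref{process}), with $Q_0=R$. Summing the inequalities of
Proposition~\ref{mono}, we find that
\begin{align}
\|Q_n-Q_{n-1}\|\rightarrow0.
\label{small}
\end{align}
Moreover, $H(P|Q_n)\le H(P|R)$ for all $n$, so that~(\ref{abs}) gives
\begin{align}
\int\Big|\log\frac{dQ_t}{dQ_s}\Big|\,dP\le M,
\qquad\hbox{where } M=2H(P|R)+2,
\label{bound}
\end{align}
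for all $s$ and $t$.

The logarithm in~(\ref{bound}) is a sum of functions of the separate variables $\xi_i$,
called {\em potentials}. A bound on the sum need not bound the terms, and the behavior of
the process will depend on how large these terms can be.

\section{Tame potentials}

Let $\GG$ be a family of real measurable functions, each defined on one of the spaces
$X_i$. Call $\GG$ {\em tame} if there are a constant $C>0$ and a function $\varphi$,
with $t\varphi(t)\to0$ as $t\to\infty$, such that each $g\in\GG$ satisfies
$$\mu_i(|g|>t)\le\varphi(t)+\varphi_g(t)\qquad (t>0)$$
for some $\varphi_g\ge0$ with $\int_0^\infty\varphi_g\,dt\le C$. A family that is bounded
in $L^1$ is tame, as is the union of two tame families. The sums and differences of pairs
of members of a tame family also form a tame family.

\begin{lemma}
Let $\GG$ be tame, and let $\eps>0$. There is a number $T_0$ with the following property.
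For every $J\subseteq\{1,\ldots,m\}$, and every choice of functions $g_i\in\GG$ on $X_i$
for $i\in J$, there exists $T\in[1,T_0]$ such that
\begin{align}
T\sum_{i\in J}\mu_i(|g_i|>T)\le\eps.
\label{level}
\end{align}
\label{choose}
\end{lemma}

\begin{proof}
Choose $T_1\ge1$ so that $mt\varphi(t)\le\eps/2$ for $t\ge T_1$, and set
$T_0=T_1e^{4mC/\eps}$. If~(\ref{level}) failed throughout $[T_1,T_0]$, then
$\sum_i\varphi_{g_i}(t)>\eps/(2t)$ on this interval. The integral of this sum would be at
least $2mC$, whereas it is at most $mC$.
\end{proof}

The next lemma uses a truncation of potentials, a device familiar from the duality theory
of optimal transport \cite{ST}.

\begin{lemma}
Let $g=\sum_{i\in J}g_i\circ\xi_i$, let $T\ge1$ satisfy~(\ref{level}), and let $B$ be the
set where $|g_i\circ\xi_i|>T$ for some $i\in J$. Suppose that $Q$ and $Q'$ are probability
measures whose $i$-th marginals are within $\delta$ of $\mu_i$ for all $i\in J$. Then
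$Q(B)$ and $Q'(B)$ are at most $\eps/T+m\delta$, and
$$\Big|\int_{\Omega\setminus B}g\,d(Q'-Q)\Big|\le2m\eps+4m^2T\delta.$$
\label{trunc}
\end{lemma}

\begin{proof}
The first assertion is a union bound. Truncate each $g_i$ at $\pm T$, and let $G$ be the
resulting sum. Each term of $G$ depends on a single $\xi_i$, so that
$|\int G\,d(Q'-Q)|\le2mT\delta$. Off $B$ we have $G=g$. Since $|G|\le mT$, the set $B$
contributes at most $2mT(\eps/T+m\delta)$ to this integral.
\end{proof}

The following proposition says that a rescaling by tame potentials, between two measures
that nearly satisfy the corresponding constraints, is nearly trivial. An estimate of this
type for potentials with exponential moments appears in \cite[Section 3]{GN}.

\begin{proposition}
Let $\GG$ be tame. For every $\eta>0$ there exists $\delta>0$ with the following property.
Suppose that $Q$ and $Q'=e^gQ$ are probability measures, where
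$g=\sum_{i\in J}g_i\circ\xi_i$ with $g_i\in\GG$. If $Q^i$ and $Q'^i$ are within $\delta$
of $\mu_i$ for all $i\in J$, then $\|Q'-Q\|\le\eta$.
\label{stable}
\end{proposition}

\begin{proof}
Given $\eps>0$, take $T_0$, $T$ and $B$ from the two lemmas. Since
$|e^g-1|/(e^g+1)\le|g|/2$ and $\int(e^g+1)\,dQ=2$, the Cauchy--Schwarz inequality gives
$$\Big(\int_{\Omega\setminus B}|e^g-1|\,dQ\Big)^2
\le 2\int_{\Omega\setminus B}\frac{(e^g-1)^2}{e^g+1}\,dQ
\le\int_{\Omega\setminus B}g\,d(Q'-Q).$$
It follows from Lemma~\ref{trunc} that
$$\|Q'-Q\|\le(2m\eps+4m^2T_0\delta)^{1/2}+2\eps+2m\delta.$$
Choose $\eps$ small, which determines $T_0$, and then choose $\delta$.
\end{proof}

\begin{proposition}
Suppose that $Q_n=e^{g^n}R$ are probability measures, where each $g^n$ has the form
$\sum_{i\in J_n}g^n_i\circ\xi_i$ with the $g^n_i$ in a fixed tame family. If $Q_n$
converges in total variation to a measure $Q\in\EE$, then $Q=P^*$.
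\label{optimal}
\end{proposition}

\begin{proof}
For each positive integer $k$, take $T_0$ from Lemma~\ref{choose} with $\eps=1/k$, and
choose $n$ so large that $T_0\|Q_n-Q\|\le1/k$. Let $B_k$ be the set given by the two
lemmas for $g^n$. Let $\rho_k=e^{g^n}$ off $B_k$, and $\rho_k=0$ on $B_k$. Apply
Lemma~\ref{trunc} to $Q_n$ and $P^*$, with $\delta=\|Q_n-Q\|$, and then
apply~(\ref{young}) to the bounded function $g^n1_{\Omega\setminus B_k}$. This gives
\begin{align*}
\int\rho_k\log\rho_k\,dR
&\le\int_{\Omega\setminus B_k}g^n\,dP^*+\frac{6m^2}{k}\\
&\le H(P^*|R)+\log\big(1+R(B_k)\big)+\frac{6m^2}{k}.
\end{align*}
The set $B_k$ is a union of at most $m$ sets $\xi_i^{-1}(A)$ with $\mu_i(A)\le1/k$. Since
$R^i\ll\mu_i$, we have $R(B_k)\to0$. Also $Q_n(B_k)\le(m+1)/k$, so that
$\rho_k\to dQ/dR$ in $L^1(R)$. Fatou's lemma, along a subsequence converging almost
everywhere, yields $H(Q|R)\le H(P^*|R)$. Hence $Q=P^*$.
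\end{proof}

\section{Fitting processes using an arbitrary order}

For $0\le s\le t$, let $J(s,t)=\{i_{s+1},\ldots,i_t\}$ be the set of indices used to pass
from $Q_s$ to $Q_t$. Call the process~(\ref{process}) {\em tame} if there is a tame family
$\GG$ such that, whenever $s<t$,
\begin{align}
\log\frac{dQ_t}{dQ_s}=\sum_{i\in J(s,t)}g_i\circ\xi_i\qquad R\hbox{-almost everywhere}
\label{tame}
\end{align}
for some functions $g_i\in\GG$.

\begin{theorem}
A tame fitting process converges in total variation. Its limit lies in $\EE_i$ for each
index $i$ that is used infinitely often. If every index is used infinitely often, the limit
is $P^*$.
\label{general}
\end{theorem}

\begin{proof}
Set $b(N)=\sup_{n>N}\|Q_n-Q_{n-1}\|$, and for $0\le k\le m$ set
$$a_k(N)=\sup\big\{\|Q_t-Q_s\| \,:\, N\le s\le t,\ \#J(s,t)\le k\big\}.$$
We show by induction on $k$ that $a_k(N)\to0$ as $N\to\infty$. For $k=0$ there is nothing
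to prove.

Suppose that $a_{k-1}(N)\to0$. Let $N\le s<t$ and $\#J(s,t)\le k$, and fix $i\in J(s,t)$.
Let $p$ be the first of the steps $s+1,\ldots,t$ that uses $i$, and let $q$ be the last.
Neither $J(s,p-1)$ nor $J(q,t)$ contains $i$, so each has at most $k-1$ elements. Since
$Q_p^i=Q_q^i=\mu_i$, we obtain
\begin{align*}
\|Q_s^i-\mu_i\|&\le\|Q_s-Q_p\|\le a_{k-1}(N)+b(N),\\
\|Q_t^i-\mu_i\|&\le\|Q_t-Q_q\|\le a_{k-1}(N).
\end{align*}
These bounds hold for every $i\in J(s,t)$, and they tend to zero by~(\ref{small}) and the
induction hypothesis. In view of~(\ref{tame}), Proposition~\ref{stable} now shows that
$a_k(N)\to0$.

The case $k=m$ says that $Q_n$ is a Cauchy sequence. Each $\EE_i$ is closed, so it contains
the limit if $i$ is used infinitely often. The last assertion follows from
Proposition~\ref{optimal}.
\end{proof}

Now let $\Omega=X_1\times\cdots\times X_m$, let the $\xi_i$ be the coordinate maps, and let
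$\mu=\mu_1\otimes\cdots\otimes\mu_m$.

\begin{theorem}
Let $R=e^{-c}\mu$ be a probability measure, where $c$ is a real measurable function.
Suppose that some $P\in\EE$ satisfies $H(P|R)<\infty$, and that
\begin{align}
t\,\mu(c>t)\rightarrow0\qquad\hbox{as } t\rightarrow\infty.
\label{tail}
\end{align}
Then every fitting process converges in total variation. If every index is used infinitely
often, the limit is $P^*$.
\label{main}
\end{theorem}

\begin{proof}
It is enough to show that the process is tame. Let $f_i^n$ be the sum of the functions $h$
arising at those of the first $n$ steps that use the index $i$. Then
$g^n=\log(dQ_n/dR)=\sum_if_i^n\circ\xi_i$. Fix $n$, and drop it from the notation.

Let $b_i$ be the least number such that $\mu_i(f_i>b_i)\le\frac1{2m}$, so that also
$\mu_i(f_i\ge b_i)\ge\frac1{2m}$. Set $\bar f_i=f_i-b_i$ and $a=\sum_ib_i$. Since
$\int e^{g-c}\,d\mu=1$, Markov's inequality gives
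$$\mu(g>t)\le\chi(t),\qquad\hbox{where }\chi(t)=\mu(c>t/2)+e^{-t/2}.$$
The function $\chi$ is decreasing, and $t\chi(t)\to0$ by~(\ref{tail}).

We first bound $a$. The coordinates are independent under $\mu$, so that
$\mu(g\ge a)\ge(2m)^{-m}$. Thus $a$ has an upper bound that does not depend on $n$. On the
other hand $P(g\le a)\ge\frac12$, because $P$ has marginals $\mu_i$. Together
with~(\ref{bound}) this gives $a\ge-2M$.

If $\bar f_i>t$, and $\bar f_j\ge0$ for all $j\ne i$, then $g>t-2M$. Using independence
again,
$$\mu_i(\bar f_i>t)\le\varphi(t),\qquad\hbox{where }\varphi(t)=(2m)^{m-1}\chi(t-2M).$$
If $\bar f_i<-t$, then either $|g-a|>t/m$, or $\bar f_j>t/m$ for some $j\ne i$. Measuring
these events with $P$, we find that
$$\mu_i(\bar f_i<-t)\le P(|g-a|>t/m)+(m-1)\varphi(t/m).$$
By~(\ref{bound}), the integral over $t>0$ of the first term on the right is at most
$m(M+|a|)$. It follows that the functions $\bar f_i^n$, for all $i$ and $n$, form a tame
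family.

Finally, writing $a_n$ for the value of $a$ at step $n$, we have
$$\log\frac{dQ_t}{dQ_s}=(a_t-a_s)+\sum_i(\bar f_i^t-\bar f_i^s)\circ\xi_i.$$
The terms with $i\notin J(s,t)$ vanish, since $f_i^t=f_i^s$ for these indices. Absorbing the
bounded constant $a_t-a_s$ into one of the remaining terms gives~(\ref{tame}).
\end{proof}

If $c$ is integrable, then~(\ref{tail}) holds, and $H(\mu|R)=\int c\,d\mu$ is finite. We
therefore have the following.

\begin{corollary}
If $R=e^{-c}\mu$ and $c\in L^1(\mu)$, then every fitting process that uses each index
infinitely often converges to $P^*$ in total variation.
\end{corollary}

This applies, after normalization, to every positive multiple of the barycenter cost
$\sum_{i<j}|x_i-x_j|^2$ when the marginals have finite second moments. It also applies to
every positive multiple of the Coulomb cost $\sum_{i<j}|x_i-x_j|^{-1}$ when the marginals
have finite mutual Coulomb energies.

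Theorem~\ref{general} also covers overlapping marginals, as in hierarchical log-linear
models.

\begin{corollary}
Let $\lambda$ be a product probability measure on $\Omega=Y_1\times\cdots\times Y_d$, and
let each $\xi_i$ be the projection onto some set of coordinates. Suppose that $R$ is
equivalent to $\lambda$, and that some $P\in\EE$ satisfies $H(P|R)<\infty$ and
$C^{-1}\lambda\le P\le C\lambda$ for a constant $C$. Then every fitting process that uses
each index infinitely often converges to $P^*$ in total variation.
\label{overlap}
\end{corollary}

\begin{proof}
The conditional expectations $E_i$ given $\xi_i$, taken under $\lambda$, are commuting
contractions of $L^1(\lambda)$. Let $g=\log(dQ_t/dQ_s)$ and $J=J(s,t)$. By
Proposition~\ref{mono}, $g$ is a sum of integrable functions of the $\xi_i$ with $i\in J$.
Hence $\prod_{i\in J}(I-E_i)g=0$, and
$$g=\sum_{i\in J}E_i\prod_{j\in J,\ j<i}(I-E_j)\,g.$$
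By~(\ref{bound}), the $i$-th term is a function of $\xi_i$ whose norm in $L^1(\mu_i)$ is at
most $2^mC^2M$. The process is therefore tame.
\end{proof}

\section{Fitting processes that miss the projection}

With two marginals there is essentially only one order. With three, the
condition~(\ref{tail}) is already sharp.

\begin{theorem}
There are countable sets $X_1,X_2,X_3$, marginals $\mu_1,\mu_2,\mu_3$, and a probability
measure $R=e^{-c}\mu$, with $c$ real valued, such that
$$\inf_{P\in\EE}H(P|R)<\infty\qquad\hbox{and}\qquad\sup_{t>0}\,t\,\mu(c>t)<\infty,$$
and such that $\liminf_n\|Q_n-P^*\|>0$ for each of the following sequences:
\begin{itemize}
\item[(a)] a certain fitting process that uses each index infinitely often;
\item[(b)] the sequence obtained from $R$ by taking $I$-projections alternately onto
$\EE_1\cap\EE_2$ and onto $\EE_1\cap\EE_3$.
\end{itemize}
\label{sharp}
\end{theorem}

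In the example, $R$ is close to a measure $P\in\EE$ but nearly omits two of its small atoms.
This omission makes $P$ far from optimal. The process refills the two atoms by emptying two
smaller ones, then refills these in the same way, and so on, all the while remaining close to
$P$. The construction is in the spirit of Simons's observation \cite{Sim} that the expectation
of a sum of three random variables is not determined by their distributions.

For part (b) we need the following known fact \cite[Theorem 2.1]{Nutz}. If a probability
measure on $X_1\times X_2$ is equivalent to $\mu_1\otimes\mu_2$, and some coupling has finite
entropy relative to it, then its $I$-projection onto the couplings has relative density
$e^{f_1(x_1)+f_2(x_2)}$, with $f_1$ and $f_2$ real valued.

\begin{proof}
{\em The spaces.}
Let $\iota(k)=2$ for even $k$, and $\iota(k)=3$ for odd $k$. The set $X_1$ consists of symbols
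$a_{k,j}$, where $k\ge0$ and $j\in\{1,2\}$. For $i=2,3$, the set $X_i$ consists of a symbol
$o$, together with symbols $v_k,w_k$ for those $k\ge0$ having $\iota(k)=i$. Put
$v_{-1}=w_{-1}=o$. The symbols $a_{k,j},v_k,w_k$ have {\em level} $k$ for $k\ge0$, and $o$ has
level $0$. The level $|x|$ of a point $x\in\Omega$ is the largest level of its coordinates.
There are at most $2(n+3)^3$ points of level $n$.

For each $k\ge0$ define four points of level $k$ by
\begin{align*}
p_{k,1}&=[a_{k,1};\,w_k,\,v_{k-1}], & q_{k,1}&=[a_{k,1};\,o,\,w_{k-1}],\\
p_{k,2}&=[a_{k,2};\,o,\,v_{k-1}], & q_{k,2}&=[a_{k,2};\,v_k,\,w_{k-1}],
\end{align*}
where the three entries are the coordinates in $X_1$, $X_{\iota(k)}$ and $X_{\iota(k-1)}$,
respectively. Let $S$ be the set of all these points. The points of $S$ having the coordinate
$a_{k,j}$, $v_k$, or $w_k$ are, respectively,
\begin{align}
\{p_{k,j},q_{k,j}\},\quad\{q_{k,2},p_{k+1,1},p_{k+1,2}\},\quad
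\{p_{k,1},q_{k+1,1},q_{k+1,2}\}.
\label{fibers}
\end{align}

\smallskip
{\em The measures.}
Let $r_k=2^{-k-2}$ and $\alpha_k=\frac12+r_k$. Define a probability measure $P$ and a signed
measure $\gamma$, both supported on $S$, by
$$P(p_{k,j})=r_k\alpha_k,\quad P(q_{k,j})=r_k(1-\alpha_k),\quad
\gamma(p_{k,j})=-\gamma(q_{k,j})=r_k.$$
Let $\mu_i=P^i$. The measure $\gamma$ gives mass zero to each set in~(\ref{fibers}) and has
total mass zero, so all three of its marginals vanish.

Let $K$ be a large even integer, and set $W=1/(2r_K)$. Define
$$R(x)=\begin{cases}
e^{-W}P(x)&\hbox{if } x=p_{K,1}\hbox{ or } x=p_{K,2},\\
P(x)&\hbox{for all other } x\in S,\\
\kappa\exp(-400\cdot2^{|x|})&\hbox{if } x\notin S,
\end{cases}$$
where $\kappa>0$ is chosen to make the total mass $1$. Since $(a_{0,1},v_0,o)$ is a point of
level $0$ outside $S$, we have $\kappa\le2r_Ke^{400}$. Thus $\kappa\le1$ for large $K$.

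We have $H(P|R)=\alpha_K\le1$. Also $c(x)\le-\log R(x)\le C2^{|x|}$ for a constant $C$, while
$\mu(|x|\ge k)\le3P(|x|\ge k)=3\cdot2^{-k}$. Hence $t\mu(c>t)\le3C$ for all $t>0$.

The measure $P'=P-\gamma/12$ lies in $\EE$. Since $\alpha_k(1-\alpha_k)\ge\frac3{16}$,
$$H(P'|P)\le\sum_{x\in S}\frac{(P'(x)-P(x))^2}{P(x)}\le\frac1{144}\cdot\frac{16}3=\frac1{27}.$$
Therefore
\begin{align}
H(P^*|R)\le H(P'|R)=H(P'|P)+\alpha_K-\tfrac1{12}<\alpha_K-0.04.
\label{better}
\end{align}

\smallskip
{\em Admissible measures.}
Call a probability measure $Q$ {\em admissible} if $H(P|Q)\le H(P|R)$ and $g=\log(Q/R)$ has the
form $f_1(x_1)+f_2(x_2)+f_3(x_3)$, with real valued $f_i$. We may assume that
$f_2(o)=f_3(o)=0$, and we write $f$ for each of the three functions. Set
$D_k=f(v_k)-f(w_k)$, so that $D_{-1}=0$. Then
\begin{align}
\begin{split}
g(p_{k,1})-g(q_{k,1})&=D_{k-1}+f(w_k),\\
g(p_{k,2})-g(q_{k,2})&=D_{k-1}-f(v_k).
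\end{split}
\label{diff}
\end{align}
The right sides add up to $2D_{k-1}-D_k$, and a telescoping sum gives
\begin{align}
\sigma_k(Q):=\sum_{|x|\le k}g(x)\gamma(x)=-r_kD_k.
\label{flux}
\end{align}
Since $|\gamma|\le4P$, it follows from~(\ref{abs}) that
$$\sum_{x\in S}r_{|x|}\,|g(x)|\le4\big(2H(P|R)+2\big)\le16.$$
In particular, $\sigma_\infty(Q)=\lim_k\sigma_k(Q)$ exists, and $|D_k|\le16/r_k$.
By~(\ref{diff}), $|f(v_k)|$ and $|f(w_k)|$ are at most $24/r_k$. Evaluating $g$ at $q_{k,1}$
and $p_{k,2}$ then gives $|f(a_{k,j})|\le28/r_k$. Thus $g(x)\le304\cdot2^{|x|}$ for every
$x\in\Omega$, so that $Q(x)\le\exp(-96\cdot2^{|x|})$ off $S$. Summing over levels,
\begin{align}
Q\{x\notin S:\ |x|\ge k\}\le\tau_k\qquad\hbox{for all } k\ge0,
\label{off}
\end{align}
where $\tau_k=10^{-6}r_k^2$.

Suppose that $Q$ is any probability measure satisfying~(\ref{off}), and that its marginals on
$X_1$ and $X_{\iota(k)}$ are within $\beta$ of the prescribed ones. Let $\Delta=Q-P$. The sum
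of $\Delta$ over each of the sets~(\ref{fibers}) belonging to $a_{k,j}$, $a_{k+1,j}$, $v_k$ or
$w_k$ is at most $\beta+\tau_k$ in absolute value. Subtract the sums for $a_{k+1,1}$ and
$a_{k+1,2}$ from the sum for $w_k$, and subtract the sum for $v_k$ from the sum for $a_{k,2}$.
This gives
\begin{align}
\big|\Delta(p_{k,j})-\Delta(p_{k+1,1})-\Delta(p_{k+1,2})\big|\le3(\beta+\tau_k)
\label{transfer}
\end{align}
for $j=1,2$.

\smallskip
{\em The sequences.}
Both sequences start from $R$ and proceed in stages numbered $k=K,K+1,\ldots$. In case (a),
stage $k$ applies $T_1$ and $T_{\iota(k)}$ alternately, at least once each, until both of these
marginals are within $\tau_k$ of the prescribed ones. By~(\ref{step}) and~(\ref{small}) this
takes finitely many steps. In case (b), stage $k$ is the single $I$-projection onto
$\EE_1\cap\EE_{\iota(k)}$. By the chain rule for entropy, this projection preserves the
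conditional law of the remaining coordinate, so the fact quoted before the proof applies to it.

By Proposition~\ref{mono} in case (a), and by~(\ref{triangle}) in case (b), all the measures
obtained are admissible. In both cases stage $k$ multiplies by functions of $x_1$ and
$x_{\iota(k)}$ only. By~(\ref{flux}), it does not change $\sigma_l$ when $l-k$ is odd. In
particular it changes neither $\sigma_{k-1}$ nor $\sigma_\infty$. Hence $\sigma_\infty=0$
throughout.

For admissible $Q$, let $\rho=Q/P$ on $S$, and set
$$\ell_k=\sum_{j=1}^2\log\frac{\rho(p_{k,j})}{\rho(q_{k,j})}.$$
Then $\sigma_k-\sigma_{k-1}=r_k\ell_k$ for $k\ne K$, while
$\sigma_K-\sigma_{K-1}=1+r_K\ell_K$.

At the end of stage $k$ we may use~(\ref{transfer}) with $\beta=\tau_k$. Since
$\Delta(p_{k+1,j})\ge-r_{k+1}\alpha_{k+1}$, we find that
$$Q(p_{k,j})\ge r_k(\alpha_k-\alpha_{k+1})-6\tau_k\ge r_k^2/4.$$
Thus $\rho(p_{k,j})\ge r_k/4$. Since $\rho(q_{k,j})\le4/r_k$ always, we have
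$\ell_k\ge-4(k+4)$ at the end of stage $k$. Now $\sigma_{K-1}=0$ throughout stage $K$, and
induction on $k\ge K$ shows that
$$\sigma_k\ge1-\theta,\qquad\hbox{where }\theta=\sum_{l\ge K}4(l+4)r_l,$$
at the end of stage $k$, and therefore throughout stage $k+1$. Because $\sigma_\infty=0$, it
follows that
\begin{align}
\sum_{l>k}r_l\ell_l\le\theta-1\qquad\hbox{throughout stage } k+1.
\label{hidden}
\end{align}

\smallskip
{\em The sequences stay near $P$ at level $0$.}
Let $\psi(\rho)=\rho-1-\log\rho\ge0$. Then
$$\sum_{x\in S}P(x)\psi(\rho(x))\le H(P|Q)\le\tfrac12+r_K.$$
At $p_{l,j}$ use $P\ge r_l/2$ and $\psi(\rho)\ge-\log\rho-1$. At $q_{l,j}$ use $P\ge r_l/4$ and
$\psi(\rho)\ge2\log\rho-2$. The points of level $l$ then contribute at least
$-\frac12r_l\ell_l-2r_l$ to the sum. By~(\ref{hidden}), throughout stage $k+1$ the levels $l>k$
contribute at least $\frac12(1-\theta)-2r_K$. This leaves at most $\frac12\theta+3r_K$ for
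level $0$, a quantity that tends to zero as $K\to\infty$. For large $K$, every measure occurring
after stage $K$ therefore satisfies
\begin{align}
|Q(p_{0,j})-P(p_{0,j})|\le10^{-3}\qquad(j=1,2).
\label{near}
\end{align}

\smallskip
{\em Conclusion.}
Suppose that some subsequence converges to $P^*$. Then $P^*$ satisfies~(\ref{off})
and~(\ref{near}). With $\Delta=P^*-P$, set
$$s_k=\frac{\Delta(p_{k,1})+\Delta(p_{k,2})}{r_k}.$$
By~(\ref{near}) we have $s_0\ge-0.008$. By~(\ref{transfer}) with $\beta=0$ we have
$|s_k-s_{k+1}|\le6\tau_k/r_k$. Hence $s_K\ge-0.01$. Apply~(\ref{young}) to the function that
equals $W$ at $p_{K,1}$ and $p_{K,2}$ and vanishes elsewhere. This gives
$$H(P^*|R)\ge Wr_K(2\alpha_K+s_K)-\log(1+2r_K)\ge\alpha_K-0.005-2r_K,$$
which contradicts~(\ref{better}) for large $K$.
\end{proof}

The cost in this example lies in $L^p(\mu)$ for every $p<1$. Note also that the order in
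part~(a) is a natural one: it solves a two-marginal problem to high accuracy before turning to
the next pair of marginals.

\section{Open questions}

\noindent
{\em 1. Convergence in entropy}\\

Theorem~\ref{main} gives convergence in total variation only. Under its hypotheses, does
$H(P^*|Q_n)$ tend to zero for every order that uses each index infinitely often? The proof
does not rule out that a positive amount of entropy survives on sets of vanishing measure.\\

\noindent
{\em 2. Overlapping marginals}\\

Corollary~\ref{overlap} requires a measure in $\EE$ that is comparable to a product measure.
This excludes, for example, correlated Gaussian marginals on overlapping sets of coordinates.
Is there a tail condition like~(\ref{tail}) that covers such data and is again sharp?\\

\noindent
{\em 3. Processes without a limit}\\

Theorem~\ref{sharp} shows that $P^*$ need not be a limit point of a fitting process. When $R$
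is equivalent to $\mu$ and the minimal entropy is finite, can a fitting process fail to converge
at all? Which members of $\EE$ can occur as limits?

\end{document}
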